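# The optimal cost of computing time-dependent Kohn-Sham potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whitfield, Yung, Tempel, Boixo and Aspuru-Guzik gave a quantum algorithm for the time-dependent Kohn-Sham potential of a lattice system. Its cost grows as $e^{64R}$ in a $V$-representability parameter $R$, and they asked whether this scaling can be improved or is optimal. We answer both parts of the question. We replace $R$ by a parameter $\mathcal R\le 4R$ built from current fluctuations, and compute the potential at a quantum cost of $e^{2\mathcal R}$ times a polynomial. For states with uniformly coherent bonds on a cubic lattice, $\mathcal R$ is independent of the lattice size, whereas $R$ grows at least as the square of the side length. We then prove that an exponential is unavoidable: two electrons on a six-site ring require $e^{\Omega(R)}$ quantum queries, and for polynomially bounded parameters the problem is #P-complete. If the output only has to reproduce the density, a polynomial quantum cost suffices.

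---

Time-dependent density functional theory (TDDFT) replaces interacting electrons by independent electrons that move in the Kohn-Sham potential and have the same density. Whitfield *et al.* [1] showed that a quantum computer finds this potential in polynomial time when a representability parameter $R$ is bounded. However, $R$ grows with the simulated time and, on ordinary lattices, with the size of the system. This leads to the question left open in [1]: *is a cost exponential in $R$ necessary?*

We find that the exponential growth with system size can be removed for a natural class of states, while the exponential growth with time cannot. The latter occurs in a fixed, well-conditioned system far from the boundary of $V$-representability.

This changes the comparison with ground state density functional theory, whose universal functional is QMA-hard [2]. Once $R$ may grow polynomially, the time-dependent potential is #P-hard, and hence at least as hard as every problem in QMA. The difficulty comes from inverting the density, since the interacting system in our proof has only fifteen states.

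The required kind of accuracy also matters. Very different potentials can produce exponentially close densities. We therefore treat separately the task of approximating the exact potential and the task of reproducing the density.

## 1. Background

### 1.1 Lattice Kohn-Sham systems

Consider $N$ fermions on $M\ge2$ sites for $0\le t\le\tau$, with Hamiltonian
$$\hat H(t)=\sum_{jk}T_{jk}\hat a_j^\dagger\hat a_k+\sum_jV_j(t)\hat n_j+\hat W .$$
The hopping matrix $T$ is real and symmetric with zero diagonal, and $\hat W$ is a time-independent two-body interaction. Put $E=\max_j\sum_k|T_{jk}|$. The initial state $\Psi_0$ generates a density $n(t)\in\mathbb R^M$.

We describe a Slater determinant by the projector $\gamma$ onto its occupied orbitals, and identify real vectors with diagonal matrices. In a potential $v(t)$, always normalized to zero mean,
$$\dot\gamma=-i[T+v,\gamma],\qquad\gamma(0)=\gamma_0. \tag{1}$$
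The given $\gamma_0$ must reproduce $n(0)$ and $\dot n(0)$. The Kohn-Sham potential is the $v$ for which $\operatorname{diag}\gamma(t)=n(t)$.

A size parameter $P$ bounds $M$, $\tau$, the coefficients of $\hat H$, the derivatives $|\dot V_j|$, and the size of a circuit preparing $\Psi_0$. The data $T$, $\hat W$, $\gamma_0$ and $V_j(t)$ can be evaluated to $p$ bits in time polynomial in $P$ and $p$. In query bounds, the program for $V$ is a black box that may be called in superposition.

The theory of the density-to-potential map goes back to Runge and Gross [3] and van Leeuwen [4], and on lattices to Farzanehpour and Tokatly [5]. Work since [1] includes numerical solvers [6, 7], a geometric lattice theory [8], and existence theorems in the continuum [9]. To our knowledge, the cost bound of [1] has been neither improved nor matched by a lower bound.

Several earlier works point to an instability. Mearns and Kohn [10] found real frequencies at which the density response is not invertible. Baer [11] observed positive local Lyapunov exponents numerically. Le Bouëdec [12] used Penrose-unstable states to prove ill-posedness of the corresponding map for the Vlasov-Poisson system. Our hard instance is a lattice version of such a two-stream instability.

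### 1.2 The force balance equation

Differentiating $\operatorname{diag}\gamma$ twice gives the force balance equation [1, 5]
$$\frac{d^2}{dt^2}\operatorname{diag}\gamma=Q(\gamma)+K(\gamma)v, \tag{2}$$
where
$$Q(X)=-\operatorname{diag}[T,[T,X]],\qquad K(X)v=-\operatorname{diag}[T,[v,X]].$$
Both vectors have zero mean. The matrix $K=K(\gamma)$ is symmetric, and with $\Gamma=2\operatorname{Re}\gamma$ its quadratic form is
$$\theta\cdot K\theta=\tfrac12\sum_{jk}T_{jk}\Gamma_{jk}(\theta_j-\theta_k)^2 . \tag{3}$$
We write $K^{-1}$ for the inverse on zero-mean vectors, extended by zero on constants. Substituting $v=K^{-1}(\ddot n-Q)$ into (1) gives an ordinary differential equation. Its solution is unique, reproduces $n$, and continues as long as $K^{-1}$ stays bounded [5].

Let $|\cdot|$ be the Euclidean norm, $\|\cdot\|$ the operator norm and $\|\cdot\|_F$ the Frobenius norm. We have $\|T\|\le E$, and a commutator with a projector keeps only the off-diagonal blocks. Hence
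$$\|[X,\gamma]\|_F\le\|X\|_F,\quad |Q(X)|\le4E^2\|X\|_F,\quad\|K(X)\|\le4E\|X\|_F,\quad\|K(\gamma)\|\le2E. \tag{4}$$

Throughout, $\kappa$ is a bound on $\|K^{-1}\|$. Reference [1] bounds the row-sum norm of $K^{-1}$, which is at least as large. It takes $T$ to have at most $d$ entries per row, and assumes that $E_L$ bounds both $d\max|T_{jk}|$ and the Kohn-Sham potential. It also assumes bounds on the Lipschitz constant of $v$ and on the fourth derivative of $n$. With the time interval restored, its parameter is
$$R=\kappa E_L^2\tau .$$
At accuracy $\epsilon$, the quantum and classical costs derived in its Section 3.4 scale as $\epsilon^{-4}e^{64R}$ and $\epsilon^{-1}e^{16R}$.

## 2. Results overview

Below, "poly" denotes a fixed polynomial in $P$ and $\kappa$, and $\tilde O$ hides logarithmic factors. We take $0<\epsilon\le1$. Algorithms succeed with probability at least $2/3$.

### 2.1 The algorithm and a smaller representability parameter

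We keep the two-stage marching scheme of [1], but measure $\ddot n$ directly. Fix a tolerance $\eta\le1$ and times $t_k=kh$ with $h=\tau/z$.

1. On the quantum computer, obtain zero-mean vectors $g_k$ with $|g_k-\ddot n(t_k)|\le\eta/3$.
2. Start classically from $\tilde\gamma(0)=\gamma_0$. At $t_k$, halt if $\|K(\tilde\gamma(t_k))^{-1}\|>2\kappa$, counting a singular $K$ as infinite. Otherwise propagate (1) to $t_{k+1}$ in the constant potential
$$\tilde v=K(\tilde\gamma(t_k))^{-1}\big(g_k-Q(\tilde\gamma(t_k))\big).$$

The output is the step function $\tilde v$. It generates the state $\tilde\gamma$ and the density $\tilde n=\operatorname{diag}\tilde\gamma$.

To state its cost, define two maps from real vectors to Hermitian matrices, and a rate:
$$A\theta=i[T,\theta],\qquad C\theta=i[A\theta,\gamma],\qquad \Lambda(\gamma)=\|CK^{-1}C^*\| . \tag{5}$$
Adjoints and the last norm refer to the Frobenius inner product. Here $A\theta$ is the one-body matrix of $\sum_j\theta_j\partial_t\hat n_j$, and $\|C\theta\|_F^2$ is twice its variance. Thus $\Lambda$ measures current fluctuations relative to $K$. Our parameter is any bound
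$$\mathcal R\ge\int_0^\tau\Lambda(\gamma(t))\,dt .$$

### 2.2 Overview of upper bounds

**Theorem 1.** *Suppose the exact Kohn-Sham trajectory exists on $[0,\tau]$ and obeys given bounds $\kappa$ and $\mathcal R$. Then the algorithm can keep $|\tilde v-v|$, $\|\tilde\gamma-\gamma\|_F$ and $|\tilde n-n|_1$ below $\epsilon$ on all of $[0,\tau]$, with*
$$\text{quantum cost}=\tilde O\big(\mathrm{poly}\cdot\epsilon^{-2}e^{2\mathcal R}\big),\qquad\text{classical cost}=\tilde O\big(\mathrm{poly}\cdot\epsilon^{-1}e^{\mathcal R}\big).$$

No separate assumption is made on $v$, on its Lipschitz constant, or on the fourth derivative of $n$. By Lemma 1 of Appendix B, one may always take $\mathcal R=4R/d$. The quantum exponent $64R$ therefore becomes at most $8R/d$.

The gain is much larger for extended systems. Call a state *$b$-coherent* if, on the bonds with $T_{jk}\ne0$, the products $T_{jk}\Gamma_{jk}$ have a common sign and $|\Gamma_{jk}|\ge b(n_j+n_k)$. For negative hopping, this holds with $b$ close to $1$ when the orbitals vary slowly from site to site. On a cubic lattice of side $\ell$, Lemma 1 shows that a $b$-coherent trajectory admits
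$$\mathcal R=2E\tau/b,\qquad\text{whereas}\qquad R\ge\ell^2E\tau/\pi^2 .$$
It also shows that $\kappa$ is polynomial when the bond weights $|T_{jk}\Gamma_{jk}|$ are at least inverse polynomial. At fixed $b$ and $E\tau$, the bound of [1] is then $e^{\Omega(\ell^2)}$, while ours is polynomial. Ours remains polynomial up to $E\tau=O(\log M)$.

**Theorem 2.** *Suppose only $|\tilde n-n|_1\le\epsilon$ is required.*

*(a) With no assumption on the exact trajectory, the algorithm achieves this at total cost $\tilde O(\mathrm{poly}\cdot\epsilon^{-2})$ for as long as it runs. It reaches $\tau$ provided the computed states satisfy $\|K^{-1}\|\le\kappa$.*

*(b) If the exact trajectory satisfies $\|K^{-1}\|\le\kappa$, a suitable potential on $[0,\tau]$ is found by a quantum computation followed by one classical NP search, both of size polynomial in $P$, $\kappa$ and $1/\epsilon$.*

Reference [1] states its accuracy in terms of the density, and its Lemma 2 applies the bound $\kappa$ to computed as well as exact matrices. When the computed matrices are assumed bounded in this way, part (a) removes both exponential factors. If only the exact trajectory is controlled, we rely on part (b) or Theorem 1.

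### 2.3 Overview of lower bounds

**Theorem 3.** *There are a constant $\epsilon_0>0$ and fixed $T,\hat W,\Psi_0,\gamma_0$, with $M=6$ and $N=2$, such that the following holds. For every large even $\tau$ there is a family of external potentials on which the exact dynamics obeys the bounds assumed in [1], with constants independent of $\tau$. In particular $R=\Theta(\tau)$. On this family, finding $v(\tau)$ to within $\epsilon_0$ requires*

*(a) $\Omega\big(2^{\tau/2}/(\tau\log\tau)\big)$ quantum queries to $V$;*

*(b) $\Omega(e^{\sqrt2\,\tau})$ runs of the interacting system, if $V$ is accessible only through the evolution it generates.*

Together with Theorem 1, this fixes the worst-case dependence on $R$ at $e^{\Theta(R)}$.

**Theorem 4.** *Let $P$ and $\kappa$ be given in unary, with the promise that the exact trajectory exists and satisfies $\|K^{-1}\|\le\kappa$. Finding $v(\tau)$ to within $\epsilon_0$ is #P-hard under polynomial-time Turing reductions. Conversely, polynomially many bits of $v(\tau)$ can be found in polynomial time with a #P oracle.*

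## 3. Derivation of error bounds

### 3.1 Outline of the techniques

We first bound the residual $\ddot{\tilde n}-\ddot n$. It does not accumulate from step to step, because each step solves (2) at the state actually reached. Two integrations then control the density.

To control the potential we must compare $\tilde\gamma$ with $\gamma$. An error in the potential acts first by changing local phases. We remove these phases by a gauge transformation, which moves the error onto the bonds as Peierls phases, the variables of lattice current-density functional theory [13]. The continuity equation determines the phases, and $K^{-1}$ then enters the growth rate only through $CK^{-1}C^*$.

### 3.2 The residual and the error in the density

The operator $[\hat H,\hat n_j]$ does not depend on time, so
$$\ddot n_j=-\big\langle[\hat H,[\hat H,\hat n_j]]\big\rangle_{\Psi(t)} . \tag{6}$$
Hence $\ddot n$ and its time derivative are bounded in norm by some $G=\mathrm{poly}$. By (4), every potential that the algorithm uses satisfies
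$$|\tilde v|\le B:=2\kappa\,(G+1+4E^2\sqrt M).$$

During step $k$, the change $X=\tilde\gamma(t)-\tilde\gamma(t_k)$ obeys $\|X\|_F\le h(E\sqrt M+B)$. Equation (2) and the choice of $\tilde v$ give $\ddot{\tilde n}=g_k+Q(X)+K(X)\tilde v$. Therefore
$$|\ddot{\tilde n}-\ddot n|\le\eta/3+h\big[G+4E(E+B)(E\sqrt M+B)\big].$$
With $z=\mathrm{poly}/\eta$ steps, the second term is at most $\eta/3$.

Propagation in the chosen potential is unitary, so rounding errors in $\tilde\gamma$ only add. Arithmetic with $O(\log(\mathrm{poly}/\eta))$ bits keeps their contribution below $\eta/3$. Thus, until the algorithm halts,
$$|\ddot{\tilde n}-\ddot n|\le\eta. \tag{7}$$
The derivative $\dot{\tilde n}=\operatorname{diag}(-i[T,\tilde\gamma])$ is continuous across steps, and the initial data agree. Integration gives
$$|\dot{\tilde n}-\dot n|\le\eta\tau,\qquad|\tilde n-n|_1\le\tfrac12\sqrt M\,\eta\tau^2. \tag{8}$$

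### 3.3 Error in the state and potential via a gauge transformation

Assume the hypotheses of Theorem 1. Put $c=2E\kappa$, which is at least $1$ by (4), and
$$s_0=\min\Big\{\frac1{8c},\frac1{16Ec^2\tau}\Big\},\qquad\delta=(2\kappa\tau+22c^2\tau^2)\,e^{\mathcal R}\eta .$$
We show that if $\delta<s_0$, then on any initial time interval where (7) holds,
$$\|\tilde\gamma-\gamma\|_F\le\delta,\qquad|\tilde v-v|\le\kappa\big[\eta+4E(E+B)\delta\big]. \tag{9}$$

Define
$$\theta(t)=\int_0^t(\tilde v-v),\qquad X=e^{i\theta}\tilde\gamma e^{-i\theta}-\gamma,\qquad x=\|X\|_F,\qquad s=x+|\theta| .$$
By (4), conjugation by $e^{i\theta}$ moves a projector by at most $|\theta|$. Hence $\|\tilde\gamma-\gamma\|_F\le s$.

Let $T_\theta=e^{i\theta}Te^{-i\theta}$. We have $\|C\|\le\|A\|\le2E$, and Taylor's formula gives
$$T_\theta=T-A\theta+T^{(2)},\qquad\|T_\theta-T\|\le2E|\theta|,\qquad\|T^{(2)}\|_F\le2E|\theta|^2 .$$
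The projector $e^{i\theta}\tilde\gamma e^{-i\theta}$ evolves under $T_\theta+v$. Subtracting (1), we obtain
$$\dot X=-i[T_\theta+v,X]+C\theta-i[T^{(2)},\gamma]. \tag{10}$$
Here and below, $C$, $K$ and $\Lambda$ are evaluated on the exact trajectory. The first term preserves the Frobenius norm, so
$$x(t)\le\int_0^t\big(\|C\theta\|_F+2E|\theta|^2\big). \tag{11}$$

To find $\theta$, take the diagonal of (10). The left side gives $\xi:=\dot{\tilde n}-\dot n$. The Jacobi identity gives $\operatorname{diag}C\theta=K\theta$. The first term gives $A^*X=\operatorname{diag}(-i[T,X])$, with an error of at most $4E|\theta|x$.

Since $\gamma$ and $\gamma+X$ are projectors, $X^2=X-\gamma X-X\gamma$. It follows that
$$X=[[X,\gamma],\gamma]+(1-2\gamma)X^2 .$$
Put $Y=i[X,\gamma]$, so that $\|Y\|_F\le x$. Cyclicity of the trace gives $A^*[[X,\gamma],\gamma]=C^*Y$, and therefore $|A^*X-C^*Y|\le2Ex^2$. The last term of (10) contributes at most $2E|\theta|^2$. Altogether,
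$$K\theta=\xi-C^*Y-r,\qquad|r|\le2Es^2 .$$

The vector $\theta$ has zero mean, so applying $K^{-1}$ recovers it. This yields
$$|\theta|\le\kappa|\xi|+cx+cs^2,\qquad\|C\theta\|_F\le\Lambda x+c|\xi|+2Ecs^2 . \tag{12}$$
As long as $s\le s_0$, the first inequality implies
$$s\le2\kappa|\xi|+4cx. \tag{13}$$
By (12) and (13), the integrand in (11) is at most
$$\Lambda x+c|\xi|+4Ecs_0\big(2\kappa|\xi|+4cx\big)\le(\Lambda+1/\tau)\,x+2c|\xi| .$$
Since $|\xi|\le\eta\tau$, Grönwall's inequality gives $x\le2c\eta\tau^2e^{1+\mathcal R}$. Then (13) gives $s\le\delta$. The function $s$ is continuous, starts at zero, and $\delta<s_0$, so it never reaches $s_0$. This proves the first bound in (9).

For the second, subtract the two force balance equations:
$$K(\gamma)(\tilde v-v)=\ddot{\tilde n}-\ddot n-Q(\tilde\gamma-\gamma)-K(\tilde\gamma-\gamma)\tilde v .$$
Now apply $K^{-1}$ and use (4) and (7).

### 3.4 Cost analysis

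We use two standard results. First, suppose a Hamiltonian is a sum of polynomially many Pauli strings, with efficiently computable coefficients that are polynomially bounded together with their derivatives. Then it can be simulated for polynomial time to error $2^{-p}$ with a number of gates polynomial in its size and $p$ [14]. Second, the expectation of a Pauli string can be estimated to error $\alpha$, with failure probability $\nu$, using $O(\alpha^{-1}\log\nu^{-1})$ calls to the preparation circuit and its inverse [15].

After the Jordan-Wigner transformation, $\hat H$ and the observable in (6) are such sums. Each $g_k$ therefore costs $\tilde O(\mathrm{poly}/\eta)$ gates. Projecting it to zero mean does not increase its error. Over all $z$ steps, the quantum cost is $\tilde O(\mathrm{poly}/\eta^2)$ and the classical cost is $\tilde O(\mathrm{poly}/\eta)$.

*Proof of Theorem 1.* Choose $\eta=\epsilon e^{-\mathcal R}/\mathrm{poly}$ so that $\delta<s_0$ and the errors in (8) and (9) are below $\epsilon$. Whenever the algorithm reaches $t_k$, (4) and (9) give $\|K(\tilde\gamma)-K(\gamma)\|\le1/(4\kappa)$. Hence $\|K(\tilde\gamma)^{-1}\|\le4\kappa/3$, and the algorithm does not halt. ∎

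*Proof of Theorem 2.* For (a), take $\eta=\epsilon/P^3$ in (8).

For (b), the formula $v=K^{-1}(\ddot n-Q)$ shows that $v$ is polynomially bounded and has a polynomial Lipschitz constant. Duhamel's formula and (4) give $\|\tilde\gamma-\gamma\|_F\le\int|\tilde v-v|$ for any potential $\tilde v$. So some step function with a description of polynomial length reproduces $n$ to within $\epsilon/5$ in the 1-norm.

All densities involved have polynomially bounded derivatives. Choose a polynomial grid on which they move by at most $\epsilon/10$ per cell, and measure $n$ on it to within $\epsilon/5$. Now search for a step function whose density is within $\epsilon/2$ of these data. A candidate can be checked classically in polynomial time, a solution exists, and every solution has error below $\epsilon$ throughout $[0,\tau]$. ∎

## 4. Lower bounds and the computational complexity of TDDFT

Nonlinear amplification has been used before to solve counting problems [16] and to prove quantum lower bounds for differential equations [17]. Encoding a count in many narrow bumps goes back to Friedman's work on integration [18]. Our task is to produce such amplification inside the exact Kohn-Sham map while keeping $K$ well-conditioned.

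### 4.1 An unstable ring

Take sites $j\in\mathbb Z_6$, with
$$T_{j,j\pm1}=-1,\qquad\hat W=3\sum_{j=0}^2\hat n_j\hat n_{j+3}.$$
Both systems start in the determinant of the two counter-propagating waves $e^{\pm i\pi j/3}/\sqrt6$. This state is stationary with or without $\hat W$, and its density is $1/3$. On every bond $\Gamma_{j,j+1}=1/3$. Thus $K(\gamma_0)$ is $-1/3$ times the Laplacian of the ring, and $\|K(\gamma_0)^{-1}\|=3$.

We apply a weak pulse $V(t)=f(t)u$, where $u_j=\cos(\pi j/3)$ and $f$ is supported in $[0,1]$. Appendix A computes the Laplace-transformed density responses of the two systems to this mode:
$$\chi_1^{KS}(\zeta)=-\frac{\zeta^2-2}{3(\zeta^2+1)(\zeta^2+4)},\qquad\chi_1^{\rm int}(\sqrt2)=\frac4{107}. \tag{14}$$
At $\lambda=\sqrt2$ the Kohn-Sham response vanishes and the interacting response does not. At linear order, matching the densities therefore forces a term $e^{\lambda t}$ into $v$.

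Lemma 2 of Appendix B proves this for the full nonlinear problem. It supplies a constant $a>0$ with the following property. Let $\tau$ be large, put $\sigma=ae^{-\lambda\tau}$, and suppose
$$|f|\le e^{-\tau},\qquad|F|\le\sigma,\qquad\text{where }F=\int_0^1e^{-\lambda t}f(t)\,dt . \tag{15}$$
Then the Kohn-Sham potential exists on $[0,\tau]$, with $\|K^{-1}\|\le4$ and $|v|\le1$. At site $0$ it satisfies
$$\Big|v_0(\tau)+\beta a\,\frac F\sigma\Big|\le\frac a{20},\qquad\beta=\frac{54\sqrt2}{107}>0.7 . \tag{16}$$

The family in Theorem 3 consists of the $C^2$ pulses that satisfy (15) and $|\dot f|,|\ddot f|\le1$. For these we may take $E_L=2$, and the row-sum norm of $K^{-1}$ is at most $4\sqrt6$. By (6), the first four derivatives of $n$ are bounded by absolute constants. So is the Lipschitz constant of $v=K^{-1}(\ddot n-Q)$. Hence $R=\Theta(\tau)$. We set $\epsilon_0=a/20$.

### 4.2 Counting with the Kohn-Sham potential

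Let $Z=2^m$ and $\tau=2m$. Given bits $y_0,\dots,y_{Z-1}$, we determine $S=\sum_xy_x$ from $m+1$ Kohn-Sham potentials.

Suppose we know an integer $S'\in[0,Z]$ and a number $\Delta\ge1$ with $|S-S'|\le\Delta$. Initially $S'=0$ and $\Delta=Z$. Let $\varphi(t)=140t^3(1-t)^3$ on $[0,1]$ and zero elsewhere. This function is $C^2$ and has integral $1$. Define
$$f(t)=\frac{\sigma Z}{\Delta}\,e^{\lambda t}\sum_{x=0}^{Z-1}\Big(y_x-\frac{S'}Z\Big)\varphi(Zt-x). \tag{17}$$
Then $F=\sigma(S-S')/\Delta$.

The $l$-th derivative of $f$ is $O(\sigma Z^{l+1})$ for $l=0,1,2$. Since $Z\le e^{0.35\tau}$, we have $\sigma Z=O(e^{-1.06\tau})$ and $\sigma Z^3=O(e^{-0.36\tau})$. So for large $m$ the pulse belongs to our family. Evaluating it at one time involves only one bit $y_x$.

By (16), an $\epsilon_0$-approximation to $v(\tau)$ determines $(S-S')/\Delta$ to within $1/(10\beta)<1/4$. Round the resulting estimate of $S$ to the nearest integer in $[0,Z]$. Since $S$ is itself such an integer, rounding at most doubles the error. The new $S'$ is thus within $\Delta/2$ of $S$. We halve $\Delta$ and repeat. After $m+1$ rounds, $S'=S$.

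*Proof of Theorem 3.* (a) Suppose a solver makes $q$ queries. In each round, run it $O(\log m)$ times and take the median. Each query to $V$ costs two queries to $y$, one to compute and one to uncompute. We obtain $S$, and hence the parity of $y$, with bounded error from $O(qm\log m)$ queries. The parity of $Z$ bits requires at least $Z/2$ quantum queries [19]. Therefore $q=\Omega(2^m/(m\log m))$.

(b) Compare $f=0$, for which $v=0$, with $f=\sigma e^{\lambda t}\varphi(t)$. For the latter, (16) gives $v_0(\tau)<-0.65a$, so a solver distinguishes the two. Over any time interval, their interacting propagators differ by $O(\sigma)$ in norm. After $q$ uses, interleaved with arbitrary operations, the final states differ by $O(q\sigma)$. Hence $q=\Omega(1/\sigma)$. ∎

For every pulse in the family, the zero potential reproduces the density to within $O(e^{-\tau})$. The two notions of accuracy are therefore exponentially far apart.

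### 4.3 Completeness for #P

*Proof of Theorem 4.* For hardness, let $y_x$ be the value of a Boolean formula on assignment $x$. The pulse (17) is then computable in polynomial time. Section 4.2 counts the satisfying assignments with $m+1$ instances, each of polynomial size and each satisfying the promise with $\kappa=4$.

For the converse, treat $J=K(\gamma)^{-1}$ as an additional unknown:
$$\dot\gamma=-i\big[T+J(\ddot n-Q(\gamma)),\gamma\big],\qquad\dot J=-J\,K(\dot\gamma)\,J .$$
This is a polynomial system of degree five in $O(M^2)$ real variables. After division by $\max(1,\kappa)$, all variables lie in $[-1,1]$. The coefficients are affine in $\ddot n(t)$, so they are polynomially bounded and Lipschitz.

By (6) and the simulation result of Section 3.4, $\ddot n_j(t)$ is within $2^{-p}$ of an affine combination of acceptance probabilities of circuits of size polynomial in $P$ and $p$. Compile these circuits into Hadamard and Toffoli gates. Each probability is then a GapP function, that is, a difference of two #P functions, divided by a power of two [20]. Lemma 3 of Appendix B now gives $\gamma(\tau)$ and $J(\tau)$ to polynomially many bits, and hence $v(\tau)=J(\ddot n-Q)$. ∎

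Consequently, a quantum algorithm for the potential with cost polynomial in $P$ and $R$ would imply $\mathrm{BQP}=\mathrm P^{\#\mathrm P}$. A cost of $e^{o(R)}$ times a polynomial would count the solutions of an $m$-variable formula in quantum time $2^{o(m)}$ times a polynomial.

## 5. Concluding remarks

The worst-case cost of the exact time-dependent Kohn-Sham potential is $e^{\Theta(R)}$, up to polynomial factors, and with polynomial parameters the problem is equivalent to #P. The exponent can be taken to be the integrated rate $\Lambda$, which for coherent states does not grow with the lattice. This extends efficient quantum computation of the potential to extended systems that the bound of [1] does not reach.

Some questions remain open. Our lower bound keeps $\kappa E$ fixed and lets $E\tau$ grow, so it does not determine the best dependence on $\kappa$ at fixed $E\tau$. It also starts from an excited determinant, and we have not shown hardness for ground state initial conditions. Finally, we do not know whether the classical search in Theorem 2(b) can be done in polynomial time.

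## Bibliography

1. J. D. Whitfield, M.-H. Yung, D. G. Tempel, S. Boixo and A. Aspuru-Guzik, New J. Phys. **16**, 083035 (2014); arXiv:1310.1428.
2. N. Schuch and F. Verstraete, Nature Phys. **5**, 732 (2009).
3. E. Runge and E. K. U. Gross, Phys. Rev. Lett. **52**, 997 (1984).
4. R. van Leeuwen, Phys. Rev. Lett. **82**, 3863 (1999).
5. M. Farzanehpour and I. V. Tokatly, Phys. Rev. B **86**, 125130 (2012).
6. J. D. Whitfield, arXiv:1503.00248; J. Brown, J. Yang and J. D. Whitfield, arXiv:1904.10958.
7. S. E. B. Nielsen, M. Ruggenthaler and R. van Leeuwen, Eur. Phys. J. B **91**, 235 (2018).
8. É. Cancès, T. Duez, J. van Gog, A. B. Lauritsen, M. Lewin and J. Toulouse, arXiv:2601.07719.
9. A. B. Lauritsen, M. Lewin and J. Oldenburg, arXiv:2609.08984 and arXiv:2611.22942.
10. D. Mearns and W. Kohn, Phys. Rev. A **35**, 4796 (1987).
11. R. Baer, arXiv:0704.1787; J. Chem. Phys. **128**, 044103 (2008).
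12. S. Le Bouëdec, arXiv:2609.08586.
13. I. V. Tokatly, Phys. Rev. B **83**, 035127 (2011).
14. M. Kieferová, A. Scherer and D. W. Berry, Phys. Rev. A **99**, 042314 (2019).
15. G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. **305**, 53 (2002); E. Knill, G. Ortiz and R. D. Somma, Phys. Rev. A **75**, 012328 (2007).
16. D. S. Abrams and S. Lloyd, Phys. Rev. Lett. **81**, 3992 (1998).
17. J.-P. Liu, H. Ø. Kolden, H. K. Krovi, N. F. Loureiro, K. Trivisa and A. M. Childs, arXiv:2011.03185; A. Ameri, J. Carolan, A. M. Childs and H. Krovi, arXiv:2603.12161.
18. H. Friedman, Adv. Math. **53**, 80 (1984).
19. E. Farhi, J. Goldstone, S. Gutmann and M. Sipser, Phys. Rev. Lett. **81**, 5442 (1998); R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).
20. S. Fenner, L. Fortnow and S. Kurtz, J. Comput. Syst. Sci. **48**, 116 (1994); L. Fortnow and J. Rogers, J. Comput. Syst. Sci. **59**, 240 (1999).
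21. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).
22. T. Carleman, Acta Math. **59**, 63 (1932).

## Appendix A. Derivation of the response functions of the ring

The plane waves $e^{i\pi kj/3}/\sqrt6$ have energies $-2,-1,1,2$ for $k=0,\pm1,\pm2,3$. Let $|k,l\rangle$ be the determinant of two of them. Its amplitude on the pair of sites $(j,j+3)$ is
$$\tfrac16\,e^{i\pi(k+l)j/3}\big[(-1)^l-(-1)^k\big]. \tag{A1}$$
This vanishes for $\Psi_0=|1,-1\rangle$. Hence $\hat W\Psi_0=0$, and $\Psi_0$ has energy $-2$ in both systems.

Let $H'$ be either undriven Hamiltonian plus $2$. By translation and reflection symmetry, the linear response is diagonal in the Fourier index $q$ and equal for $\pm q$. Put $\psi_q=\sum_je^{i\pi qj/3}\hat n_j\Psi_0$. First-order perturbation theory gives the response kernel $-\frac13\langle\psi_q|\sin(H't)|\psi_q\rangle$, whose Laplace transform is
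$$\chi_q(\zeta)=-\tfrac13\big\langle\psi_q\big|H'(\zeta^2+H'^2)^{-1}\big|\psi_q\big\rangle . \tag{A2}$$
The vectors are
$$\psi_1=|2,-1\rangle+|1,0\rangle,\qquad\psi_2=|3,-1\rangle,\qquad\psi_3=|4,-1\rangle+|1,2\rangle .$$

Without interaction, their components have excitation energies $(2,-1)$, $(3)$ and $(2,2)$. This gives the first formula in (14), and
$$\frac1{\chi_1^{KS}}=-3\zeta^2-21-\frac{54}{\zeta^2-2},\qquad\frac1{\chi_2^{KS}}=-\zeta^2-9,\qquad\frac1{\chi_3^{KS}}=-\tfrac34\zeta^2-3 .$$
Let $w$ be the first-order density response to a continuous zero-mean potential $v$. Then $w(0)=\dot w(0)=0$, and inverting the transform gives $v=\mathcal I[w]$, where
$$\mathcal I[w](t)=L_2\ddot w(t)+L_0w(t)-27\sqrt2\int_0^t\sinh\big(\lambda(t-t')\big)\,\Pi w(t')\,dt' . \tag{A3}$$
Here $\Pi$ projects onto $q=\pm1$. On $|q|=1,2,3$, the matrix $L_2$ has eigenvalues $-3,-1,-\frac34$ and $L_0$ has eigenvalues $-21,-9,-3$. By causality, the formula holds on any finite interval.

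With interaction, the sector of total momentum $1$ has basis $|2,-1\rangle,|1,0\rangle,|3,-2\rangle$. The kinetic part of $H'$ is $\operatorname{diag}(2,-1,5)$. By (A1), $\hat W$ is the outer product of $(-1,1,1)$ with itself. Thus
$$H'=\begin{pmatrix}3&-1&-1\\-1&0&1\\-1&1&6\end{pmatrix},\qquad 2+H'^2=\begin{pmatrix}13&-4&-10\\-4&4&7\\-10&7&40\end{pmatrix}.$$
For $\psi_1=(1,1,0)$ we find $H'\psi_1=(2,-1,0)$ and $(2+H'^2)^{-1}\psi_1=(67,170,-13)/321$. Equation (A2) gives $\chi_1^{\rm int}(\sqrt2)=4/107$.

## Appendix B. Lemmas

**Lemma 1.** *Let $\|K^{-1}\|\le\kappa$.*

*(a) $\Lambda\le4\kappa E_L^2/d$.*

*(b) If $\gamma$ is $b$-coherent, then $\Lambda\le2E/b$. If also the bonds with $|T_{jk}\Gamma_{jk}|\ge w_0$ connect the lattice, then $\|K^{-1}\|\le M^2/w_0$.*

*(c) If $\gamma$ is $b$-coherent on a cubic box of side $\ell\ge2$ with nearest-neighbour hopping, then $\kappa\ge\ell^2/(\pi^2E)$. Consequently $R\ge\ell^2E\tau/\pi^2$.*

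*Proof.* (a) We have $\Lambda\le\kappa\|C\|^2$, and
$$\|C\theta\|_F^2\le\sum_{jk}T_{jk}^2(\theta_j-\theta_k)^2\le4d\max|T_{jk}|^2\,|\theta|^2\le\frac{4E_L^2}d|\theta|^2 .$$

(b) Use $|\gamma_{jk}|\le\sqrt{n_jn_k}$, the Cauchy-Schwarz inequality and (3):
$$\begin{aligned}\|C\theta\|_F^2&\le2\operatorname{tr}\big[(A\theta)\gamma(A\theta)\big]\le2\sum_k\Big(\sum_j|T_{kj}|\,|\theta_k-\theta_j|\sqrt{n_j}\Big)^2\\&\le E\sum_{jk}|T_{jk}|(n_j+n_k)(\theta_j-\theta_k)^2\le\frac{2E}b\,|\theta\cdot K\theta| .\end{aligned}$$
Since $K$ is definite on zero-mean vectors, $\Lambda=\|C|K|^{-1/2}\|^2\le2E/b$.

A zero-mean vector $\theta$ has two entries that differ by at least $|\theta|/\sqrt M$. Join them by a path of fewer than $M$ bonds of weight at least $w_0$. The Cauchy-Schwarz inequality along this path gives $|\theta\cdot K\theta|\ge w_0|\theta|^2/M^2$.

(c) Let $x_j\in\{1,\dots,\ell\}$ be the first coordinate of site $j$, and take $\theta_j=\cos(\pi(x_j-\frac12)/\ell)$. This vector has zero mean and $|\theta|^2=M/2$. For $j\ne k$ we have $|\gamma_{jk}|^2\le n_j-n_j^2$, so $|\Gamma_{jk}|\le1$. Then (3) gives $|\theta\cdot K\theta|\le\pi^2E|\theta|^2/\ell^2$. The claims follow because $K$ is definite and $E_L\ge E$. ∎

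The next proof uses the bootstrap from linear to nonlinear instability that is standard in kinetic theory [21].

**Lemma 2.** *There are a rational $a>0$ and a time $\tau_0$ with the following property. If $\tau\ge\tau_0$ and a continuous pulse $f$ supported in $[0,1]$ satisfies (15), then the Kohn-Sham potential of the ring exists on $[0,\tau]$. It obeys $\|K^{-1}\|\le4$, $|v|\le1$ and (16).*

*Proof.* Put $\mu=e^{-\tau}$. All implied constants are absolute. We choose $a\le1$ below, and then take $\tau$ so large that $\mu^2\le a\sigma$ and $\mu(1+\tau)\le a^2$. This is possible because $\lambda<2$.

*The interacting density.* Let $w=n-\frac13$. The initial state is stationary and $\int|f|\le\mu$. The Dyson series and (6) therefore show that $w$ and $\ddot w$ are $O(\mu)$, and that $w$ differs from its linear response by $O(\mu^2)$. These bounds are uniform in $t\ge0$. By (14),
$$\int_0^\infty e^{-\lambda t}w\,dt=\tfrac4{107}Fu+O(\mu^2).$$
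In (A3), the local terms and the decaying half of the $\sinh$ contribute $O(\mu)$. Extending the remaining integral to infinity changes it by $O(\mu)$. Hence
$$\mathcal I[w](t)=-\beta Fe^{\lambda t}u+O(\mu+\mu^2e^{\lambda t}). \tag{B1}$$
In particular, $|\mathcal I[w]|\le C_1(\mu+\sigma e^{\lambda t})$ for an absolute constant $C_1$.

*The nonlinear remainder.* Let $(\gamma,v)$ be the exact Kohn-Sham solution on its maximal interval, and put $I(t)=\int_0^t|v|$. Duhamel's formula reads
$$\gamma(t)-\gamma_0=-i\int_0^te^{-iT(t-t')}[v(t'),\gamma(t')]\,e^{iT(t-t')}dt' .$$
So $\|\gamma-\gamma_0\|_F\le I$. Let $\gamma^{(1)}$ be the same integral with $\gamma_0$ in place of $\gamma(t')$, and put $\gamma^{(2)}=\gamma-\gamma_0-\gamma^{(1)}$. Then $\|\gamma^{(2)}\|_F\le\int_0^t2|v|I=I^2$.

For $w^{(2)}=\operatorname{diag}\gamma^{(2)}$, subtracting the linearized form of (2) gives
$$\ddot w^{(2)}=Q(\gamma^{(2)})+K(\gamma-\gamma_0)v .$$
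The difference $w-w^{(2)}$ is exactly the first-order response to $v$. Therefore
$$v=\mathcal I[w]-\mathcal I[w^{(2)}],\qquad|w^{(2)}|+|\ddot w^{(2)}|=O(I^2+I|v|). \tag{B2}$$

*The bootstrap.* Suppose that, up to some time $t\le\tau$,
$$|v(t')|\le2C_1(\mu+\sigma e^{\lambda t'}). \tag{B3}$$
This holds strictly at time zero, where $v=\mathcal I[w]$. By (B2), both $w^{(2)}(t')$ and $\ddot w^{(2)}(t')$ are $O\big(\mu^2(1+t')^2+\sigma^2e^{2\lambda t'}\big)$. Inserting this into (A3) gives
$$|\mathcal I[w^{(2)}](t)|\le C_2\big(\mu^2e^{\lambda t}+\sigma^2e^{2\lambda t}\big)\le2C_2\,a\,\sigma e^{\lambda t}, \tag{B4}$$
where we used $\mu^2\le a\sigma$ and $\sigma e^{\lambda t}\le a$. If $4C_2a\le C_1$, then (B3) holds with $\frac32C_1$ in place of $2C_1$. By continuity, (B3) persists for as long as the solution exists in $[0,\tau]$.

It follows that $|v|$ and $\|\gamma-\gamma_0\|_F$ are $O(a)$. For small $a$, this gives $|v|\le1$ and, by (4), $\|K^{-1}\|\le4$. The solution therefore extends to $\tau$. Finally, (B1), (B2) and (B4) give
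$$v(\tau)=-\beta a(F/\sigma)\,u+O(a^2).$$
Since $u_0=1$, a sufficiently small $a$ yields (16). ∎

The last lemma uses Carleman's linearization [22]. It also uses the closure of GapP under uniform sums of exponentially many terms and products of polynomially many factors [20].

**Lemma 3.** *Let $w:[0,\tau]\to[-1,1]^D$ solve $\dot w_i=\mathcal P_i(w,t)$, where each $\mathcal P_i$ is a polynomial of degree at most five in $w$. Suppose the coefficients of each $\mathcal P_i$ have absolute sum at most $B\ge1$ and are $B$-Lipschitz in $t$. Suppose that, uniformly in $p$, the value $w(0)$ is computable to $p$ bits in polynomial time, and each coefficient at a dyadic time is approximated to $p$ bits by a GapP function divided by a known power of two. Then $w(\tau)$ is computable to $p$ bits with a #P oracle, in time polynomial in $D$, $B$, $\tau$, $p$ and the input length.*

*Proof.* For a word $\alpha=(i_1,\dots,i_k)$, write $w^\alpha=w_{i_1}\cdots w_{i_k}$ and $|\alpha|=k$. The product rule gives
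$$\frac d{dt}w^\alpha=\sum_{\alpha'}\mathcal L_{\alpha\alpha'}(t)\,w^{\alpha'},\qquad|\alpha'|\le|\alpha|+4,\qquad\sum_{\alpha'}|\mathcal L_{\alpha\alpha'}|\le B|\alpha| .$$
Iterate the integral form of this equation $p'$ times on a window $[t_0,t_0+h]$ with $h\le1/(8B)$. The term of order $l<p'$ in $w_i(t_0+h)$ is
$$\int_{t_0<t_l<\dots<t_1<t_0+h}\ \sum_{\alpha_1,\dots,\alpha_l}\mathcal L_{i\alpha_1}(t_1)\cdots\mathcal L_{\alpha_{l-1}\alpha_l}(t_l)\,w^{\alpha_l}(t_0)\,dt_1\cdots dt_l .$$
This is a polynomial in $w(t_0)$ of degree at most $1+4l$. The absolute sum of its coefficients is at most
$$\frac{(Bh)^l}{l!}\prod_{k=0}^{l-1}(1+4k)\le(4Bh)^l\le2^{-l}.$$
Since $|w^\alpha|\le1$ along the solution, the same estimate bounds the remainder by $2^{-p'}$.

Replace the integrals by Riemann sums on a dyadic grid, and the coefficients by their GapP approximations. There are at most exponentially many sequences of words, and the integrands are Lipschitz. Polynomially many bits for the grid and the coefficients therefore keep the added error below $2^{-p'}$. Given a dyadic approximation to $w(t_0)$, the resulting expression is an exponential sum of polynomial-length products of GapP functions, divided by a common power of two. Two #P queries evaluate it.

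For input errors below $1/10$, the truncated series amplifies errors in the maximum norm by at most the constant $\sum_l2^{-l}(1+4l)(1.1)^{4l}$. There are $O(1+B\tau)$ windows, so $p'=p+O(1+B\tau)$ suffices. ∎
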